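\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=65pt]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathscr G}
\newcommand{\hG}{\widehat{\mathscr G}}
\newcommand{\cH}{\mathscr H}
\newcommand{\cP}{\mathscr P}
\newcommand{\cF}{\mathscr F}
\newcommand{\cD}{\mathscr D}
\newcommand{\cA}{\mathscr A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\T}{\mathrm T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Bis}{\mathrm{Bisec}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ract}{\vartriangleleft}
\newcommand{\tto}{\rightrightarrows}

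\title{When is a bundle principaloid?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strobl and Suszek characterise principaloid bundles with structure groupoid $\cG$ through the right action of the group $\bB$ of bisections, assuming that every arrow lies on a bisection. We determine the exact range of this characterisation. For a Hausdorff Lie groupoid of positive dimension, it holds if and only if the Lie algebroid is non-zero and every smooth $\bB$-invariant function on $\cG$ factors through the target map. The arrows lying on bisections need not even be dense. With no condition on bisections or rank, the bundles defined by the $\bB$-action are equivalent to principaloid bundles for a canonical groupoid $\hG$, whose bisections form the commutant of the action. Both results extend to connections.

We also characterise principaloid bundles among principal groupoid bundles without assuming local triviality, and we identify the Lie groupoids that occur as their Atiyah--Ehresmann groupoids.
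\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ordinary principal bundle can be recognised from its symmetry, for two reasons. The diffeomorphisms of a Lie group that commute with right translations are the left translations, so the action determines the reduction of the structure group. Moreover, a free and proper action is automatically locally trivial. We ask what becomes of these facts for the principaloid bundles of Strobl and Suszek \cite{SS}, which have since been used to gauge groupoid symmetries of $\sigma$-models \cite{Su1,Su2}.

Let $\cG\tto M$ be a Hausdorff Lie groupoid with source $s$, target $t$, and Lie algebroid $E$. Its \emph{rank} is $\rk\cG=\dim\cG-\dim M$. The group $\bB=\Bis(\cG)$ acts on $\cG$ by left-multiplications $L_\beta$ and right-multiplications $R_\beta$. We write $\Diff_\bB(\cG)$ for the commutant of $R(\bB)$ in $\Diff(\cG)$. Further conventions are in Appendix \ref{app}.

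A \emph{principaloid $\cG$-bundle} $\cP\to\Sigma$ is a right $\cG$-module which is locally isomorphic, over open sets $O\subset\Sigma$, to $O\times\cG$. A \emph{$\cG$-fibred $\bB$-bundle} is defined in the same way, with the action of $\cG$ replaced by that of $\bB$; see \cite[Defs.\,2.1 and 2.6]{SS}. A bundle of the first kind is also one of the second. By a \emph{principaloid structure} on a bundle of the second kind we mean a $\cG$-module structure which makes it principaloid and induces the given $\bB$-action.

The characterisation theorem \cite[Thm.\,B]{SS} identifies the two notions when $\cG$ is \emph{$\Id$-reducible}, that is, when
\[
\cH:=\bigcup_{\beta\in\bB}\beta(M)
\]
is all of $\cG$. Without this assumption, $\Diff_\bB(\cG)$ can be larger than $L(\bB)$ \cite[Ex.\,2.10]{SS}. The condition that decides the matter is the following one.\smallskip

\noindent\textbf{Definition.} The groupoid $\cG$ is \emph{weakly $\Id$-reducible} if every smooth $R(\bB)$-invariant function on $\cG$ is constant on the $t$-fibres, that is, if $C^\infty(\cG)^{R(\bB)}=t^*C^\infty(M)$.\medskip

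\noindent\textbf{Theorem A.} {\it If $\dim\cG>0$, the following are equivalent:
\begin{itemize}
\item Every $\cG$-fibred $\bB$-bundle carries exactly one principaloid structure.
\item $\Diff_\bB(\cG)=L(\bB)$.
\item On every principaloid $\cG$-bundle, all $\bB$-invariant Ehresmann connections are $\cG$-invariant.
\item $\cG$ has positive rank and is weakly $\Id$-reducible.
\end{itemize}}\smallskip

This is proved in Theorems \ref{thm:main} and \ref{thm:conn}. Proposition \ref{prop:discrete} settles the remaining case $\dim\cG=0$. There are implications
\[
\cH=\cG\quad\Longrightarrow\quad\cH\text{ is dense in }\cG\quad\Longrightarrow\quad\cG\text{ is weakly $\Id$-reducible}.
\]
The three conditions agree if $t$ is a locally trivial fibration. In general both implications are strict, even for proper groupoids over open subsets of the plane.

The condition on the rank is a correction to \cite{SS}. The proof of \cite[Prop.\,2.14]{SS} uses a non-zero section of the algebroid, and the statement can fail when there is none. So can \cite[Thms.\,2.13 and 3.27, Prop.\,2.15]{SS}; see Example \ref{eg:unit}.

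Outside the range of Theorem A, the $\bB$-action still describes principaloid bundles, but for another structure groupoid. Let $\hG$ be the groupoid whose objects are the $R(\bB)$-orbits in $\cG$ and whose arrows are the equivariant bijections between orbits.\medskip

\noindent\textbf{Theorem B.} {\it For every $\cG$, the groupoid $\hG\tto\cG/\bB$ is a Lie groupoid, with possibly non-Hausdorff object and arrow manifolds, and
\[
\Diff_\bB(\cG)\cong\Bis(\hG).
\]
Over any base, $\cG$-fibred $\bB$-bundles are equivalent to principaloid $\hG$-bundles, and $\bB$-invariant connections correspond to $\hG$-invariant ones. In positive rank, $\hG$ is the action groupoid $\cG\ltimes(\cG/\cH)$.}\medskip

For an $\Id$-reducible groupoid of positive rank, $\hG=\cG$ and we recover the theorem of \cite{SS}. Theorem B is proved in Section \ref{sub:hat} and Theorem \ref{thm:conn}.

So far, local triviality has been part of the data. By \cite[Thm.\,A]{SS}, a principaloid bundle is a principal $\cG$-bundle over its shadow $\cF=\cP/\cG$, which fibres over $\Sigma$. Our third result, proved in Theorem \ref{thm:recog}, is a converse.\medskip

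\noindent\textbf{Theorem C.} {\it Let $\cD\colon\cP\to\cF$ be a principal $\cG$-bundle with moment map $\mu$, and let $\pi_\cF\colon\cF\to\Sigma$ be a surjective submersion onto a connected manifold. Then $\pi=\pi_\cF\circ\cD$ is principaloid if and only if one of its fibres is isomorphic to the module $\cG$ and it admits a complete $\cG$-invariant connection. If $\pi_\cF$ is proper, the last condition can be replaced by the requirement that $(\pi,\mu)\colon\cP\to\Sigma\times M$ be a submersion.}\medskip

On the way, we remove the metric hypothesis from the completeness theorem \cite[Thm.\,3.21]{SS}. We also obtain a criterion for the local triviality of $\bB$-actions (Theorem \ref{thm:auto}) and a converse to the construction of the Atiyah--Ehresmann groupoid in \cite[Thm.\,C]{SS} (Theorem \ref{thm:At}).

Several ingredients come from earlier work. Bisections through prescribed arrows were studied by Chen, Liu and Zhong \cite{CLZ} and by Schmeding and Wockel \cite{SW}. Amiri and Schmeding \cite{AS} compared linear representations of $\bB$ and of $\cG$. The idea of detecting the source of an arrow by localised bisections is taken from \cite{SS}. Our construction of complete connections adapts that of del Hoyo for fibre bundles \cite{dH}, which Lau and M\u{a}rcu\c{t} have extended to source-proper families of Lie groupoids \cite{LM}. Infinitesimal relatives of Theorems C and \ref{thm:At} are due to Brahic and Zhu \cite{BZ} and to Frejlich \cite{Fr}. For local splitting theorems, see \cite{BLM}.

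\section{Principaloid bundles and $\bB$-bundles}

We write $g\ract\beta=R_\beta(g)$, and call an object on $\cG$ \emph{invariant} if it is $R(\bB)$-invariant. For $m\in M$, put $\bB_m=\{\beta\in\bB\mid\beta(m)=\Id_m\}$. Let $\cG^0$ be the open subgroupoid formed by the unit components of the $t$-fibres.

\subsection{Two definitions, and when they agree}

We first describe orbits and stabilisers. For the first part of the next lemma, compare \cite{CLZ,SW}.

\begin{lemma}\label{lem:orbits}
\leavevmode
\begin{enumerate}
\item[(i)] $\cH$ is an open subgroupoid containing $\cG^0$.
\item[(ii)] The orbit of $g\in\cG$ is the coset $g.\cH$, and its stabiliser is $\bB_{s(g)}$.
\item[(iii)] If $\rk\cG>0$, then $m\mapsto\bB_m$ is injective. If $\rk\cG=0$, this map is constant on each component of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from $g\ract\beta=g.h$, where $h$ is the arrow of $\beta(M)$ with target $s(g)$. The set $\cH$ is a subgroupoid because $\bB$ is a group, and it is open by Lemma \ref{lem:chart}. Its cosets therefore partition each $t$-fibre into open sets, so $\cG^0\subset\cH$.

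Let $\rk\cG>0$ and $m\ne m'$. Choose $\xi\in\Gamma_{\rm c}(E)$ with $\xi(m)=0$ and $\xi(m')\ne0$. Then $\exp(u\xi)\in\bB_m\setminus\bB_{m'}$ for small $u\ne0$. If $\rk\cG=0$, then $\Id(M)$ is open and closed in $\cG$. Hence the set on which a bisection agrees with $\Id$ is open and closed in $M$.
\end{proof}

\begin{lemma}\label{lem:source}
Stabilisers are preserved by every $\Phi\in\Diff_\bB(\cG)$ and are constant along the integral curves of every invariant vector field $V$. In positive rank, therefore, $s\circ\Phi=s$ and $\T s(V)=0$.
\end{lemma}

\begin{proof}
An equivariant bijection preserves stabilisers. If $c$ is an integral curve of $V$, so is $R_\beta\circ c$, and the two curves agree either everywhere or nowhere. Now apply Lemma \ref{lem:orbits}.
\end{proof}

\begin{theorem}\label{thm:main}
If $\dim\cG>0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cG$ has positive rank and is weakly $\Id$-reducible;
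\item[(ii)] $\Diff_\bB(\cG)=L(\bB)$;
\item[(iii)] every invariant vector field on $\cG$ has the form $\xi^{\rm R}$ with $\xi\in\Gamma(E)$;
\item[(iv)] every $\cG$-fibred $\bB$-bundle carries exactly one principaloid structure.
\end{enumerate}
Conditions {\rm(ii)} and {\rm(iv)} are equivalent also for $\dim\cG=0$.
\end{theorem}

\begin{proof}
\emph{(i) implies (ii) and (iii).} Smooth functions separate the points of a Hausdorff manifold. By (i), every smooth invariant map from $\cG$ to such a manifold is therefore constant on $t$-fibres.

Let $\Phi\in\Diff_\bB(\cG)$. By Lemma \ref{lem:source}, $b(g)=\Phi(g).g^{-1}$ defines a smooth map $\cG\to\cG$. If $g\ract\beta=g.h$, then $\Phi(g)\ract\beta=\Phi(g).h$ with the same $h$, so $b$ is invariant. Hence $b(g)=b(\Id_{t(g)})$, or
\[
\Phi(g)=\Phi(\Id_{t(g)}).g\,.
\]
Thus $\Phi$ is an automorphism of the right module $\cG$, and $\Phi\in L(\bB)$ by \eqref{eq:aut}.

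Let $V$ be an invariant vector field. It is tangent to the $s$-fibres, so $a(g)=\T r_{g^{-1}}V(g)\in E_{t(g)}$ defines a smooth map $\cG\to E$. With $h$ as above, $R_\beta=r_h$ on the $s$-fibre of $g$. Consequently $V(g.h)=\T r_hV(g)$, and $a$ is invariant. It follows that $a=\xi\circ t$ for $\xi=a\circ\Id$, which means $V=\xi^{\rm R}$.\smallskip

\emph{Each of (ii) and (iii) implies (i).} Suppose that (i) fails. We construct a complete invariant vector field $V$ which is not of the form $\xi^{\rm R}$. This contradicts (iii). It also contradicts (ii), since the flow of $V$ lies in $\Diff_\bB(\cG)$, whereas a flow contained in $L(\bB)$ preserves $s$ and commutes with every $r_h$, and so has a generator of the form $\xi^{\rm R}$.

Assume first that $\rk\cG>0$. There are then a smooth invariant function $f$ and a point $m$ such that $f$ is not constant on $t^{-1}(m)$. Replacing $f$ by $\arctan f$, we may take it to be bounded. Choose $\xi\in\Gamma_{\rm c}(E)$ with $\xi(m)\neq0$ and put
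\[
V=f\,\xi^{\rm R}.
\]
Both factors are invariant, and a bounded multiple of a complete vector field is complete. Finally, $\T r_{g^{-1}}V(g)=f(g)\xi(m)$ is not constant on $t^{-1}(m)$.

Assume now that $\rk\cG=0$, so that $\dim M>0$ and $t$ is a local diffeomorphism. Fix a component $M_0$ of $M$. The image of a section of $t$ over $M_0$ is connected, open and closed, so it is a component of $\cG$. The invariant set $W=\cH\cap t^{-1}(M_0)$ is a union of such images. Take a non-zero compactly supported vector field on $M_0$, lift it along $t$ to $W$, and extend it by zero. The resulting field $V$ is complete, and it is invariant since $t\circ R_\beta=t$. It is non-zero, whereas $E=0$.\smallskip

\emph{(ii) is equivalent to (iv).} Assume (ii). The transition map between any two $\bB$-equivariant local trivialisations is then $\cG$-equivariant. So the local module structures defined by all these trivialisations glue to a principaloid structure. Any other principaloid structure has $\cG$-equivariant trivialisations. These are $\bB$-equivariant, so the two structures coincide.

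Conversely, let $\Phi\in\Diff_\bB(\cG)$. Transporting the canonical module structure by $\Phi$ gives a principaloid structure on the $\bB$-bundle $\cG$ over a point. By (iv), it is the canonical one, so $\Phi\in L(\bB)$ by \eqref{eq:aut}.
\end{proof}

\begin{proposition}\label{prop:discrete}
If $\dim\cG=0$, then $\Diff_\bB(\cG)=L(\bB)$ if and only if at most one transitive component of $\cG$ is the trivial group and none is the pair groupoid of two points.
\end{proposition}

\begin{proof}
Every arrow $g$ lies on a bisection $\beta_g$ which equals $\Id$ away from $s(g)$ and $t(g)$: use $g$ alone if it is a loop, and $g,g^{-1}$ otherwise. If $m\mapsto\bB_m$ is injective, every $\Phi\in\Diff_\bB(\cG)$ thus preserves $s$ and commutes with all $r_g$, so it lies in $L(\bB)$.

Suppose that $\bB_m=\bB_{m'}$ with $m\ne m'$. A non-unit arrow $g$ with source $m'$ must have target $m$, as otherwise $\beta_g\in\bB_m\setminus\bB_{m'}$. The same holds with $m,m'$ exchanged. So either both points are trivial components, or together they carry a component which is a pair groupoid. Whenever the first case occurs, transpose $\Id_m$ and $\Id_{m'}$. Whenever the second occurs, transpose the two arrows with target $m$. Each transposition commutes with $R(\bB)$ but does not preserve $s$.
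\end{proof}

The next statement makes the criterion easy to test for many groupoids.

\begin{proposition}\label{prop:dense}
If $\cH$ is dense, then $\cG$ is weakly $\Id$-reducible. If $\cH$ is closed, then $\cG$ is weakly $\Id$-reducible only if $\cH=\cG$. The subgroupoid $\cH$ is closed whenever $\cG^0$ is, and in particular whenever $t$ is a locally trivial fibration.
\end{proposition}

\begin{proof}
An invariant function $f$ agrees with $f\circ\Id\circ t$ on $\cH$, which gives the first claim. If $\cH$ is closed, its indicator function is smooth, invariant, and equal to $1$ on the units. This gives the second. If $\cG^0$ is closed, then $\cH=\bigcup_\beta R_\beta(\cG^0)$ is a union of components of $\cG$, hence closed. Finally, in a trivialisation $U\times Y$ of $t$ with $U$ connected, $\cG^0$ is the product of $U$ with a component of $Y$.
\end{proof}

\subsection{The induced groupoid of orbits}\label{sub:hat}

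We now compute the commutant for an arbitrary $\cG$. Let $q\colon\cG\to X:=\cG/\bB=\cG/\cH$ be the orbit map, and put
\[
N=\{(g,g')\in\cG\times\cG\mid\bB_{s(g)}=\bB_{s(g')}\},\qquad N_{g'}=\{g\mid(g,g')\in N\}.
\]
By Lemma \ref{lem:orbits}, $N$ is the fibre product $\cG\,{}_s\!\times_s\cG$ in positive rank, and a union of components of $\cG\times\cG$ in rank zero. In either case it is a submanifold whose two projections to $\cG$ are surjective submersions.

A pair $(g,g')\in N$ determines a unique equivariant bijection $[g,g']$ from the orbit of $g'$ to that of $g$ which sends $g'$ to $g$. All equivariant bijections between orbits arise in this way. Two pairs give the same bijection exactly when they lie in one orbit of the diagonal action.

\begin{definition}
The \textbf{commutant groupoid} of $\cG$ is $\hG=N/\bB\tto X$, with composition of bijections as the product. It acts on $\cG$ from the left, along $q$, by evaluation. We write this action as $\gamma\cdot g$.
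\end{definition}

\begin{proposition}\label{prop:hat}
There are smooth, possibly non-Hausdorff, structures on $X$ and $\hG$ for which $q$ and $N\to\hG$ are submersions. With these, $\hG$ is a Lie groupoid acting smoothly on $\cG$, and $e_g\colon\gamma\mapsto\gamma\cdot g$ is a diffeomorphism from the source fibre over $q(g)$ onto $N_g$. In positive rank, $\hG\cong\cG\ltimes X$ for the action of $\cG$ on cosets by left translations.
\end{proposition}

\begin{proof}
For local sections $a\colon U\to\cG$ and $a'\colon U'\to\cG$ of $t$, we have $q(a(m))=q(a'(m'))$ if and only if $m=m'$ and $a(m)^{-1}.a'(m)\in\cH$. Since $\cH$ is open, the maps $q\circ a$ form an atlas of $X$ whose transition maps are identities. For the same reason $q^{-1}(q(a(U)))$ is open. On this set $q$ is represented by $t$, so $q$ is a submersion.

We claim that
\[
\kappa(g_1,g_2,g_3)=[g_1,g_2]\cdot g_3
\]
is smooth on the manifold of triples with $(g_1,g_2)\in N$ and $q(g_2)=q(g_3)$. In positive rank, it equals $g_1.g_2^{-1}.g_3$. In rank zero, choose $\beta$ with $g_2\ract\beta=g_3$ at a given triple. The same equation holds at nearby triples, because its two sides have the same target and $t$ is locally injective. There, $\kappa=g_1\ract\beta$. This proves the claim.

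An arrow of $\hG$ with source in $q(a(U))$ is uniquely of the form $[g,a(m)]$, with $(g,m)$ in the manifold $\{(g,m)\in\cG\times U\mid(g,a(m))\in N\}$. The transition maps between these parametrisations are
\[
(g,m)\longmapsto\bigl(\kappa(g,a(m),a'(m)),m\bigr).
\]
They are smooth and have open domains, so they define a smooth structure on $\hG$. The source map becomes the submersion $(g,m)\mapsto m$. The action becomes $((g,m),g')\mapsto\kappa(g,a(m),g')$, and $e_{a(m)}$ becomes $(g,m)\mapsto g$.

The projection $N\to\hG$ is represented by $(g,g')\mapsto(\kappa(g,g',a(t(g'))),t(g'))$. It has the local section $(g,m)\mapsto(g,a(m))$, which passes through any prescribed point for a suitable $a$. So it is a submersion. The unit $q(g)\mapsto[g,g]$, the inverse $[g,g']\mapsto[g',g]$, and the product $\gamma.[g,g']=[\gamma\cdot g,g']$ are then smooth, as they descend from smooth maps along surjective submersions.

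In positive rank, the isomorphism with $\cG\ltimes X$ is $[g,g']\mapsto(g.g'^{-1},q(g'))$, with inverse $(l,q(g'))\mapsto[l.g',g']$.
\end{proof}

\begin{theorem}\label{thm:hat}
For every $\cG$, the formulae
\begin{equation}\label{eq:iso}
b_\Phi(q(g))=[\Phi(g),g],\qquad\Phi_b(g)=b(q(g))\cdot g
\end{equation}
define mutually inverse group isomorphisms between $\Diff_\bB(\cG)$ and $\Bis(\hG)$. They induce an equivalence between the categories of $\cG$-fibred $\bB$-bundles and of principaloid $\hG$-bundles over $\Sigma$, with isomorphisms as morphisms. The $\hG$-bundle corresponding to $\cP$ has shadow $\cP/\bB$.
\end{theorem}

\begin{proof}
The pair $(\Phi(g),g)$ lies in $N$ by Lemma \ref{lem:source}, and its class depends only on $q(g)$. As $q$ is a surjective submersion, $b_\Phi$ is a smooth section of the source map. Its composite with the target map is the diffeomorphism of $X$ induced by $\Phi$. Thus $b_\Phi$ is a bisection.

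Conversely, $\Phi_b$ is smooth and equivariant, and $b\mapsto\Phi_b$ respects products and units. Hence $\Phi_b\in\Diff_\bB(\cG)$. The two formulae are inverse to each other by the definition of $[g,g']$. Both carry smooth families to smooth families.

A $\cG$-fibred $\bB$-bundle is glued from a smooth \v Cech $1$-cocycle with values in $\Diff_\bB(\cG)$, and isomorphisms are given by smooth $0$-cochains. By \eqref{eq:aut}, principaloid $\hG$-bundles have the same description with values in $\Bis(\hG)$. This gives the equivalence. Both $\cP/\bB$ and the shadow are glued from the induced cocycle in $\Diff(X)$.
\end{proof}

\subsection{Examples}

\begin{example}[$\Id$-reducibility alone is not sufficient]\label{eg:unit}
The unit groupoid $M\tto M$ is $\Id$-reducible, and $\bB$ is trivial. Its principaloid bundles are all trivial. In contrast, every fibre bundle with fibre $M$ is a $\cG$-fibred $\bB$-bundle, and every vector field or connection is invariant. Accordingly, $\hG$ is the pair groupoid of $M$. For $M=S^1$, the Klein bottle over the circle admits no principaloid structure.
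\end{example}

\begin{example}[Failure for a compact transitive groupoid over the circle]
Let $Q_0\to S^1$ be the connected double cover and $c\in S_3$ a transposition. Put $Q=Q_0\times_{\langle c\rangle}S_3$ and $\cG=(Q\times Q)/S_3$. Then $\bB=\mathrm{Aut}(Q)$ acts by $[p,p']\ract\varphi=[p,\varphi^{-1}(p')]$.

The three components of $Q$ have distinct stabilisers in $S_3$, so $\bB$ preserves $Q_0$. It is transitive on $Q_0$, because rotations extend to $Q$. Writing $\cG=(Q\times Q_0)/\langle c\rangle$, we find $X=Q/\langle c\rangle$. This consists of two circles, covering $S^1$ with degrees one and two. Each $L_\beta$ maps each circle to itself, and either preserves both orientations or reverses both.

Now take a $\langle c\rangle$-equivariant diffeomorphism $\psi$ of $Q$ which is the identity on $Q_0$ and a reflection on each of the other two components. The mapping torus of $[p,p']\mapsto[\psi(p),p']$, $p'\in Q_0$, is a $\cG$-fibred $\bB$-bundle. Its orbit space consists of one orientable and one non-orientable circle bundle. Hence it admits no principaloid structure.
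\end{example}

In the next two examples, $M$ is an open subset of the plane with coordinates $(y,z)$, and
\begin{equation}\label{eq:plane}
\cG=\{(m,m')\in M\times M\mid y(m)=y(m')\}.
\end{equation}
This is a proper groupoid of rank one. Its bisections are the diffeomorphisms $\psi$ of $M$ that preserve $y$, and $(m,m')\ract\psi=(m,\psi^{-1}(m'))$. The subgroupoid $\cG^0$ consists of pairs lying in one component of a vertical line of $M$.

\begin{example}[$\Id$-reducibility is not necessary]
Let $M=\bR^2\setminus\{(0,0),(0,1)\}$. All arrows with $y\ne0$ lie in $\cG^0$, so $\cH$ is dense and the conditions of Theorem \ref{thm:main} hold. A bisection is monotone on each line with $y\ne0$. By continuity it preserves betweenness on the line $y=0$, so it maps the bounded component of that line to itself. Thus no bisection passes through $((0,2),(0,\frac12))$.
\end{example}

\begin{example}[Density is not necessary]
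Enumerate the rationals as $y_1,y_2,\dots$ and put
\[
\varphi_-(y)=\sum_{y_n<y}2^{-n},\qquad\varphi_+(y)=\sum_{y_n\le y}2^{-n}.
\]
At any $y$, both functions have left limit $\varphi_-(y)$ and right limit $\varphi_+(y)$. The union of their graphs is therefore closed. Let $M$ be its complement. It contains the open sets $M_+=\{z>\varphi_+(y)\}$ and $M_-=\{z<\varphi_-(y)\}$.

An irrational vertical line of $M$ has two components, one in each of $M_\pm$. The line over $y_n$ has a third component $I_n$ between them. For $(y_n,z)\in I_n$, monotonicity gives
\begin{equation}\label{eq:gate}
(y,z)\in M_+\ \text{ for }y<y_n,\qquad(y,z)\in M_-\ \text{ for }y>y_n.
\end{equation}

\emph{The groupoid is weakly $\Id$-reducible.} Let $f$ be smooth and invariant, and let $J\times\{z_0\}\subset M$ with $J$ an open interval. For $y\in J$, the function $\tilde f(y,z)=f((y,z_0),(y,z))$ is constant on the components of vertical lines, since $\cG^0\subset\cH$. Its values on $M_\pm$ are the continuous functions $f_\pm(y)=\tilde f(y,\pm2)$. For $y_n\in J$, its value on $I_n$ equals both $f_+(y_n)$ and $f_-(y_n)$, by \eqref{eq:gate}. Hence $f_+=f_-$ on $J$, and $\tilde f$ depends only on $y$. Thus $f$ is constant on $t$-fibres.

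\emph{The subgroupoid $\cH$ is not dense.} Suppose that $\psi\in\bB$ sends a point of $M_+$ into $M_-$. Both sets are open, and $\psi$ permutes the components of each vertical line. So $\psi$ maps the upper component onto the lower one for all $y$ in some open interval. Take $y_n$ in this interval and $(y_n,z)\in I_n$. Letting $y\uparrow y_n$ in \eqref{eq:gate}, we see that $\psi(y_n,z)$ has height at most $\varphi_-(y_n)$. So $\psi$ also maps $I_n$ onto the lower component, contrary to injectivity. The non-empty open set $\cG\cap(M_-\times M_+)$ therefore misses $\cH$.
\end{example}

\section{Connections}

It is convenient to define connections before local triviality is known.

\begin{definition}
A \textbf{$\cG$-family} over $\Sigma$ is a right principal $\cG$-bundle $\cD\colon\cP\to\cF$, with moment map $\mu$ and action $\varrho$, together with a surjective submersion $\pi_\cF\colon\cF\to\Sigma$. Put $\pi=\pi_\cF\circ\cD$. A fibre $\cP_\sigma=\pi^{-1}(\sigma)$ is \textbf{standard} if it is isomorphic to $\cG$ as a right module.

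A ($\cG$-invariant) \textbf{connection} is a smooth family of right inverses $\hor_p\colon\T_{\pi(p)}\Sigma\to\ker\T_p\mu$ of $\T_p\pi$ such that
\begin{equation}\label{eq:hor}
\hor_{p.g}(v)=\T\varrho\bigl(\hor_p(v),0_g\bigr).
\end{equation}
Its \textbf{shadow} is the Ehresmann connection on $\cF$ whose horizontal lift at $\cD(p)$ is $\T\cD\circ\hor_p$.
\end{definition}

Principaloid bundles are $\cG$-families by \cite[Thm.\,A]{SS}, and for them these are the notions of \cite[Sec.\,3.1]{SS}. Along a horizontal curve $c$ the moment map is constant, and every translate $c.g$ is horizontal. In particular, connections are $\bB$-invariant. Connections can be patched by partitions of unity on $\cF$, and their shadows are then patched by the same partition.

\subsection{$\bB$-invariance}

\begin{theorem}\label{thm:conn}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\dim\cG>0$. The conditions of Theorem \ref{thm:main} hold if and only if every $\bB$-invariant Ehresmann connection on every principaloid $\cG$-bundle is $\cG$-invariant.
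\item[(ii)] For every $\cG$, the $\bB$-invariant Ehresmann connections on a $\cG$-fibred $\bB$-bundle correspond bijectively to the connections on the associated principaloid $\hG$-bundle.
\end{enumerate}
\end{theorem}

\begin{proof}
In a trivialisation $O\times\cG$, an Ehresmann connection lifts $v\in\T O$ to $(v,V_v)$, where $V_v$ is a vector field on $\cG$. It is $\bB$-invariant exactly when all $V_v$ are invariant. It is $\cG$-invariant exactly when they all have the form $\xi^{\rm R}$. Every invariant field $V$ occurs, namely in the connection on $\bR\times\cG$ spanned by $\partial_\sigma+V$. So (i) follows from Theorem \ref{thm:main}(iii).

For (ii), associate with a section $\eta$ of $\mathrm{Lie}(\hG)$ the vector field $V(g)=\T e_g\,\eta(q(g))$. It is invariant because $e_{g\ract\beta}=R_\beta\circ e_g$. Conversely, an invariant field $V$ satisfies $V(g)\in\T_gN_g$ by Lemma \ref{lem:source}. By Proposition \ref{prop:hat}, it comes from a unique $\eta$. This $\eta$ is smooth, since $\eta(q(g))$ is the image of $(V(g),0_g)$ under the tangent of $N\to\hG$. The same holds with parameters, and we obtain the bijection in each trivialisation.

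Since $e_g\circ r_\gamma=e_{\gamma\cdot g}$, the map $e_g$ relates $\eta^{\rm R}$ to $V$. Thus a curve $(\sigma(u),\gamma(u))$ in $O\times\hG$ is horizontal exactly when $\gamma(u)$ has a constant source $q(g)$ and $(\sigma(u),\gamma(u)\cdot g)$ is horizontal. By \eqref{eq:iso}, $(L_{b_\Phi}\gamma)\cdot g=\Phi(\gamma\cdot g)$. Hence this description does not depend on the trivialisation, and the local bijections glue.
\end{proof}

\subsection{Completeness and existence}

An Ehresmann connection is \emph{complete} if every smooth path $[0,1]\to\Sigma$ has a horizontal lift on $[0,1]$ from every initial point. The first part of the next theorem uses the classical argument for flows of right-invariant vector fields \cite{KS}. The second follows the method of \cite{dH}.

\begin{theorem}\label{thm:complete}
A connection on a $\cG$-family is complete if and only if its shadow is complete. Every principaloid bundle admits a complete connection.
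\end{theorem}

\begin{proof}
Horizontal curves in $\cP$ project to horizontal curves in $\cF$, which gives one implication. For the other, let $\bar c\colon[0,1]\to\cF$ be a horizontal lift of a path in $\Sigma$. By local existence and uniqueness, every parameter value has an interval neighbourhood $J$ on which $\bar c=\cD\circ c$ for some horizontal curve $c$. Any point over $\bar c(u)$, $u\in J$, has the form $c(u).g$, and $c.g$ is a horizontal lift through it on all of $J$. Finitely many such intervals cover $[0,1]$. So every point over $\bar c(0)$ starts a horizontal lift on $[0,1]$.

Now let $\cP$ be principaloid. Choose a countable, locally finite trivialising cover $\{O_i\}$ and compact sets $K_i\subset O_i$ whose interiors cover $\Sigma$. Fix a proper smooth function $f\colon M\to[0,\infty)$. Let $f_i$ be its pullback to $\pi_\cF^{-1}(O_i)\cong O_i\times M$, and consider the compact sets
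\[
Z_i(n)=\pi_\cF^{-1}(K_i)\cap f_i^{-1}([n,n+1]),\qquad n\in\bN.
\]
For fixed $i$, they miss any given compact set once $n$ is large. Take a sequence $i_1,i_2,\dots$ in which each index occurs infinitely often. We can inductively choose $n_1<n_2<\cdots$ so that the $Z_{i_k}(n_k)$ are pairwise disjoint. The sets $Z_i=\bigcup_{i_k=i}Z_i(n_k)$ are closed, pairwise disjoint, and form a locally finite family. Hence the sets
\[
W_i=\pi_\cF^{-1}(O_i)\setminus\bigcup_{j\ne i}Z_j
\]
form an open cover of $\cF$.

Patch the product connections of the trivialisations by a partition of unity subordinate to $\{W_i\}$. On $Z_i$, the resulting shadow is the $i$-th product connection. Let $\bar c$ be a horizontal lift of a path in $K_i$. Choose $n=n_k$, with $i_k=i$, larger than the initial value of $f_i\circ\bar c$. The derivative of $f_i\circ\bar c$ vanishes whenever its value lies in $[n,n+1]$, so this value never exceeds $n$. Thus $\bar c$ stays in a compact set and exists along the whole path. Every path in $\Sigma$ is a finite concatenation of paths of this kind. So the shadow is complete, and hence so is the connection.
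\end{proof}

\begin{lemma}\label{lem:proper}
A $\cG$-family for which $\pi_\cF$ is proper and $(\pi,\mu)$ is a submersion admits a complete connection.
\end{lemma}

\begin{proof}
By assumption, $\T\pi\colon\ker\T\mu\to\pi^*\T\Sigma$ is a surjective map of vector bundles. Choose a right inverse along a local section $e\colon U\to\cP$ of $\cD$. By principality, \eqref{eq:hor} extends it uniquely and smoothly to $\cD^{-1}(U)$. Patch these local connections by a partition of unity on $\cF$. The shadow is complete since $\pi_\cF$ is proper, and Theorem \ref{thm:complete} applies.
\end{proof}

\subsection{Local triviality}

\begin{theorem}\label{thm:recog}
Let $\cP$ be a $\cG$-family over a connected manifold $\Sigma$.
\begin{enumerate}
\item[(i)] $\cP$ is principaloid if and only if it has a standard fibre and admits a complete connection.
\item[(ii)] If $\pi_\cF$ is proper, $\cP$ is principaloid if and only if it has a standard fibre and $(\pi,\mu)$ is a submersion.
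\item[(iii)] If $\pi_\cF$ is proper, the points with standard fibre form an open set, over which $\cP$ is principaloid.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (i) follows from Theorem \ref{thm:complete}. Conversely, take a complete connection and a coordinate ball $O$ centred at $\sigma$. Parallel transport along radii gives a diffeomorphism $O\times\cP_\sigma\to\pi^{-1}(O)$ over $O$. It preserves $\mu$ and commutes with the action. The isomorphism class of the module $\cP_\sigma$ is therefore locally constant. Hence all fibres are standard, and we have the required trivialisations.

For a principaloid bundle, $(\pi,\mu)$ is locally $\mathrm{id}\times s$. So (ii) follows from (i) and Lemma \ref{lem:proper}.

For (iii), let $C\subset\cP$ be the closed set on which $(\pi,\mu)$ is not a submersion. Every arrow lies on a local bisection. This acts by a diffeomorphism between open subsets of $\cP$ which preserves $\pi$ and covers a local diffeomorphism of $M$. Thus $C$ is $\cG$-invariant, and $\cD(C)$ is closed. By properness, $\pi(C)$ is closed too. On a standard fibre $\cP_\sigma$ the moment map is a submersion, so $\sigma\notin\pi(C)$. Now apply (ii) over a connected neighbourhood of $\sigma$ that misses $\pi(C)$.
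\end{proof}

\begin{example}
Completeness cannot be omitted from (i), even if all fibres are standard and both $\pi$ and $\pi_\cF$ are trivial fibre bundles. Let $\cG$ be the groupoid \eqref{eq:plane} of $M=\{y<0\text{ or }z\notin\bN\}$. For $\sigma\in\Sigma=\bR$, put $S_0=\bN$ and $S_\sigma=\bN\cup\{-\sigma^{-2}\}$ if $\sigma\ne0$. Define
\[
\cF=\{(\sigma,y,z)\mid y<0\text{ or }z\notin S_\sigma\},\qquad\cP=\{(x,m)\in\cF\times M\mid y(x)=y(m)\}.
\]
The set $\cF$ is open in $\bR^3$, and the action on the second factor makes $\cP$ a $\cG$-family. All fibres are standard, because some diffeomorphism of $\bR$ carries $S_\sigma$ onto $\bN$.

Both $\cF\subset\bR^3$ and $\cP\subset\bR^4$ meet each line in the $y$-direction in an interval containing $-1$. The flow from $y=-1$ of a complete positive multiple of $\partial_y$ therefore trivialises each of them over $\Sigma$.

An equivariant trivialisation near $\sigma=0$ would preserve $y=y\circ\mu$. It would thus trivialise $\cF\cap\{y=1\}$ there. This is impossible, since the component $\{\sigma>0,\ z<-\sigma^{-2}\}$ meets the fibres over all $\sigma>0$ but not the fibre over $0$.
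\end{example}

For $\bB$-actions there is a similar result, in which no continuity in the group variable is assumed.

\begin{theorem}\label{thm:auto}
Let $\cD\colon\cP\to\cF$ and $\pi_\cF\colon\cF\to\Sigma$ be surjective submersions, the second of them proper. Let $\bB$ act on $\cP$ from the right by diffeomorphisms, with the $\cD$-fibres as orbits. If each fibre of $\pi=\pi_\cF\circ\cD$ is equivariantly diffeomorphic to $\cG$, then $\cP$ is a $\cG$-fibred $\bB$-bundle.
\end{theorem}

\begin{proof}
By radial transport, it suffices to find a complete $\bB$-invariant Ehresmann connection.

In rank zero, the orbits are discrete, so $\cD$ is a local diffeomorphism. If $e$ is a section over a connected open set $U$, the sections $e\ract\beta$ cover $\cD^{-1}(U)$, and any two are equal or disjoint. Thus $\cD$ is a covering. The pullback of any Ehresmann connection on $\cF$ is then invariant and complete.

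In positive rank, choose equivariant diffeomorphisms $\phi_\sigma\colon\cP_\sigma\to\cG$, with no regularity in $\sigma$. On $\cP_\sigma$, put $\mu=s\circ\phi_\sigma$ and $p.h=\phi_\sigma^{-1}(\phi_\sigma(p).h)$ for $h\in\cH$ with $t(h)=\mu(p)$. Then $p.h=p\ract\beta$ for any $\beta$ through $h$. We show that this makes $\cP$ an $\cH$-family.

For $\xi\in\Gamma_{\rm c}(E)$, the map $(p,u)\mapsto p\ract\exp(u\xi)$ is an action of $\bR$ by diffeomorphisms. It is continuous in $u$ for each $p$, as one sees by applying $\phi_\sigma$. By Theorem \ref{thm:EMZ}, it is smooth. Let $\xi_\cP$ be its generator. By \eqref{eq:gen}, the vector $\xi_\cP(p)$ depends linearly and injectively on $\xi(\mu(p))$. In particular,
\[
(f\xi)_\cP=(f\circ\mu)\,\xi_\cP\qquad\text{for all }f\in C^\infty(M).
\]
Near any point we can choose $\xi$ with $\xi_\cP\ne0$. So $f\circ\mu$ is smooth for all $f$, and hence $\mu$ is smooth. In the charts of Lemma \ref{lem:chart}, the $\cH$-action becomes $(p,u)\mapsto p\ract\beta_u$, which is smooth as well.

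The map $(p,h)\mapsto(p,p.h)$ from $\cP\,{}_\mu\!\times_t\cH$ to $\cP\times_\cF\cP$ is a smooth map between submersions over $\cP$. Applying $\phi_\sigma$ shows that it is a diffeomorphism on each fibre. So it is a diffeomorphism, and $\cD$ is a principal $\cH$-bundle. Finally, $(\pi,\mu)$ is a submersion because each $s\circ\phi_\sigma$ is one. Lemma \ref{lem:proper} gives a complete $\cH$-invariant connection, and such a connection is $\bB$-invariant.
\end{proof}

\section{The Atiyah--Ehresmann groupoid}

By \cite[Thm.\,C]{SS}, a principaloid bundle is a principal bibundle between $\mathrm{At}(\cP)\tto\cF$ and $\cG$. Hence $\mathrm{At}(\cP)\cong(\cP\,{}_\mu\!\times_\mu\cP)/\cG$. Theorem \ref{thm:recog} tells us which groupoids arise in this way.

\begin{theorem}\label{thm:At}
Let $\cA\tto\cF$ be a Lie groupoid whose algebroid has anchor $\rho$, and let $\pi_\cF\colon\cF\to\Sigma$ be a surjective submersion with $\Sigma$ connected. The following are equivalent:
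\begin{enumerate}
\item[(i)] $\cA\cong\mathrm{At}(\cP)$ over $\cF$ for some principaloid bundle $\cP$ with shadow $\pi_\cF$.
\item[(ii)] There is a bundle map $h\colon\pi_\cF^*\T\Sigma\to\mathrm{Lie}(\cA)$ such that $\rho\circ h$ is the horizontal lift of a complete Ehresmann connection on $\cF$.
\end{enumerate}
If $\pi_\cF$ is proper, both hold exactly when $\T\pi_\cF\circ\rho$ is fibrewise surjective.
\end{theorem}

\begin{proof}
The algebroid of $\mathrm{At}(\cP)$ is $(\ker\T\mu)/\cG$, with anchor induced by $\T\cD$. A complete connection on $\cP$, which exists by Theorem \ref{thm:complete}, thus provides $h$.

Conversely, assume (ii). The unit bundle $t\colon\cA\to\cF$ is an $\cA$-family over $\Sigma$ with moment map $s$. It has the connection $\hor_a=\T r_a\circ h_{t(a)}$, which is complete by Theorem \ref{thm:complete}. In particular, $(\pi_\cF\circ t,s)$ is a submersion. By inversion, so is $(t,\pi_\cF\circ s)$. Fix $\sigma\in\Sigma$ and put
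\[
M=\pi_\cF^{-1}(\sigma),\qquad\cP=s^{-1}(M),\qquad\cG=s^{-1}(M)\cap t^{-1}(M).
\]
The two submersions show that $\cG\tto M$ is a Lie groupoid and that $t\colon\cP\to\cF$ is a submersion. The latter is onto: transporting $\Id_x$ along a path from $\pi_\cF(x)$ to $\sigma$ gives an arrow from $x$ into $M$, whose inverse lies in $\cP$.

Right multiplication makes $\cP$ a $\cG$-family, with division map $(p,p')\mapsto p^{-1}.p'$ and standard fibre $\cP_\sigma=\cG$. As $s$ is constant along horizontal curves, our connection restricts to a complete connection on $\cP$. By Theorem \ref{thm:recog}, $\cP$ is principaloid. The map $[p,p']\mapsto p.p'^{-1}$ is an isomorphism $\mathrm{At}(\cP)\to\cA$. Its inverse is locally $a\mapsto[a.e(s(a)),e(s(a))]$, for a local section $e$ of $t|_\cP$.

If $\pi_\cF$ is proper, every Ehresmann connection on $\cF$ is complete, so (ii) asks only for a right inverse of $\T\pi_\cF\circ\rho$.
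\end{proof}

\appendix

\section{Conventions and useful properties}\label{app}

Manifolds are smooth, second countable, Hausdorff, without boundary, and of pure dimension. The only spaces allowed to be non-Hausdorff are $X$, $\hG$, and those built from them. A family of diffeomorphisms or bisections is called smooth if it is jointly smooth in the parameter and the point.

The product $g.h=r_h(g)=l_g(h)$ is defined when $s(g)=t(h)$. A bisection is a section $\beta$ of $s$ with $t\circ\beta\in\Diff(M)$. It acts by
\[
L_\beta(g)=\beta(t(g)).g,\qquad g\ract\beta=g.\bigl(\beta^{-1}(s(g))\bigr)^{-1},
\]
where $\beta^{-1}$ is the inverse in $\bB$. The last factor is the arrow of $\beta(M)$ with target $s(g)$. On a right $\cG$-module, the same formula with $\mu$ in place of $s$ defines the induced $\bB$-action. A right principal $\cG$-bundle is a right module $\cP$ with a $\cG$-invariant surjective submersion onto a manifold $\cF$, such that $(p,g)\mapsto(p,p.g)$ is a diffeomorphism $\cP\,{}_\mu\!\times_t\cG\to\cP\times_\cF\cP$.

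We use the identity \cite[Prop.\,2.8]{SS}
\begin{equation}\label{eq:aut}
\{\Phi\in\Diff(\cG)\mid s\circ\Phi=s,\ \ \Phi(g.h)=\Phi(g).h\ \text{ for all composable }g,h\}=L(\bB).
\end{equation}
The bisection belonging to $\Phi$ is $\Phi\circ\Id$. The proof uses no separation axiom, so it applies to $\hG$ as well.

For a section $\xi$ of $E=\Id^*\ker\T s$, put $\xi^{\rm R}(g)=\T r_g\,\xi(t(g))$. If $\xi$ has compact support, $\xi^{\rm R}$ is complete, and its flow is $L_{\exp(u\xi)}$ for a one-parameter subgroup $\exp(u\xi)$ of $\bB$; see \cite{KS} and \cite[Sec.\,3.6]{Mac}. Differentiation of the right action gives
\begin{equation}\label{eq:gen}
\frac{\mathrm d}{\mathrm du}\Big|_{u=0}g\ract\exp(u\xi)=-\T l_g\circ\T\mathrm{Inv}\,\bigl(\xi(s(g))\bigr),
\end{equation}
and $\T l_g\circ\T\mathrm{Inv}$ is a linear isomorphism $E_{s(g)}\to\ker\T_gt$.

\begin{lemma}\label{lem:chart}
Let $h\in\beta(M)$, and let $\xi_1,\dots,\xi_n\in\Gamma_{\rm c}(E)$ give a basis of $E_{t(h)}$. For $u\in\bR^n$, put $\beta_u=\exp(u_1\xi_1)\cdots\exp(u_n\xi_n)\cdot\beta$. Then $(m,u)\mapsto\Id_m\ract\beta_u$ is a diffeomorphism from a neighbourhood of $(t(h),0)$ onto a neighbourhood of $h$ in $\cG$. The arrow $\Id_m\ract\beta_u$ has target $m$ and lies on $\beta_u$.
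\end{lemma}

\begin{proof}
After composing with $R_\beta^{-1}$, we may assume $\beta=\Id$. The differential is then invertible by \eqref{eq:gen}, because $\T\cG=\T(\Id(M))\oplus\ker\T t$ along the units. The last assertion is the definition of the action.
\end{proof}

Finally, we record a consequence of Ellis' joint continuity theorem \cite{El} and the smoothness theorem for continuous Lie group actions \cite[Ch.\,V]{MZ}.

\begin{theorem}\label{thm:EMZ}
An action of $\bR$ on a manifold by smooth diffeomorphisms is jointly smooth if each of its orbit maps is continuous.
\end{theorem}

\end{document}
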